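\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\One}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{CFS}{The CFS conjecture}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{CorOne}{Corollary 1}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
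\newtheorem{remark}[equation]{Remark}

\title[The LPP inequality for the classical groups]{Centered polyhedra and the Lam--Postnikov--Pylyavskyy inequality for the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conjecture of Lam, Postnikov and Pylyavskyy, proved by Speyer, gives a condition under which $V_\lambda\otimes V_\mu$ embeds in $V_{\lambda'}\otimes V_{\mu'}$ as a representation of $GL_n$. Chari, Fourier and Sagaki conjectured an analogue for all simple Lie algebras. We prove their conjecture for $Sp_{2n}$ and $SO_{2n+1}$ in every rank, and under a strictly weaker hypothesis: the conditions coming from the coroots $x_i+x_j$ can be dropped. We also prove it for $SO_{2n}$ under one additional inequality, and for $Spin_8$ in full. We do not settle it for the other spin groups or for the exceptional groups.

These results come from a stronger statement. For fixed $\lambda+\mu$ and $\nu$, the multiplicity $c_{\lambda\mu}^\nu$ is a sum of indicator functions of centrally symmetric alcoved polyhedra, evaluated at $\lambda-\mu$. The proof uses a central symmetry in the inequalities of Berenstein and Zelevinsky, followed by an elementary elimination of variables.
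\end{abstract}

\maketitle

Let $\fg$ be $\fgl_n$, $\fso_{2n+1}$ or $\fsp_{2n}$ with $n\ge2$, or $\fso_{2n}$ with $n\ge4$. We call these types $A$, $B$, $C$ and $D$. In the usual coordinates, the weight lattice is $\ZZ^n$ in types $A$ and $C$, and $\ZZ^n\cup(\frac12+\ZZ)^n$ in types $B$ and $D$. For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible representation of highest weight $\lambda$. Those with $\lambda\in\ZZ^n$ are the representations of $GL_n$, $SO_{2n+1}$, $Sp_{2n}$ and $SO_{2n}$. Let $c_{\lambda\mu}^\nu$ be the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$.

For a set $F$ of linear forms, put
\[ \Pi_F(x,y):=\{z:\ \min(f(x),f(y))\le f(z)\le\max(f(x),f(y))\ \text{for all}\ f\in F\}. \]
When $\lambda+\mu=\lambda'+\mu'$, we write $\delta=\lambda-\mu$ and $\delta'=\lambda'-\mu'$. Then
\[ \lambda'\in\Pi_F(\lambda,\mu)\quad\Longleftrightarrow\quad |f(\delta')|\le|f(\delta)|\ \text{for all}\ f\in F. \]

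The following was conjectured by Lam, Postnikov and Pylyavskyy in type $A$ (see \cite{LPP,DP}), and by Chari, Fourier and Sagaki~\cite{CFS} for every simple Lie algebra.

\begin{CFS}
Let $\lambda$, $\mu$, $\lambda'$, $\mu'$, $\nu$ be dominant weights with $\lambda+\mu=\lambda'+\mu'$, and let $R^\vee$ be the set of coroots. If $\lambda'\in\Pi_{R^\vee}(\lambda,\mu)$, then $c_{\lambda'\mu'}^\nu\ge c_{\lambda\mu}^\nu$.
\end{CFS}

Speyer~\cite{Spe} proved the conjecture in type $A$. Le and Nguyen~\cite{LN} extended his theorem to skew Schur functions and to universal symplectic characters, whose structure constants are the multiplicities in the limit of large rank. Liu~\cite{Liu} proved a four functions version, and Fei~\cite{Fei} proved an analogue in affine type $A$. Earlier, multiples of a minuscule weight were treated in~\cite{CFS}, and rank two in~\cite{BK}. Fourier~\cite{Fou} has recently obtained a graded refinement through fusion products. We have seen only excerpts of that paper and cannot say which types beyond $A$ it covers, so Corollary~1 below may overlap with it.

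From now on, $F$ denotes the following set of forms, with $i\ne j$:
\[ F=\begin{cases} \{x_i-x_j\} & \text{in type } A,\\ \{x_i-x_j\}\cup\{x_i\} & \text{in types } B \text{ and } C,\\ \{x_i\pm x_j\}\cup\{x_i\} & \text{in type } D.\end{cases} \]

\begin{Main}
Let $\lambda$, $\mu$, $\lambda'$, $\mu'$, $\nu$ be dominant weights of $\fg$ with $\lambda+\mu=\lambda'+\mu'$ and $\lambda'-\lambda\in\ZZ^n$. If $\lambda'\in\Pi_F(\lambda,\mu)$, then $c_{\lambda'\mu'}^\nu\ge c_{\lambda\mu}^\nu$.
\end{Main}

The type $A$ case is Speyer's theorem. We do not assume it; we recover it as a special case of type $C$.

In types $B$ and $C$, the set $F$ omits the coroots $x_i+x_j$, so the Main Theorem proves inequalities which the CFS conjecture does not predict. For instance, for $Sp_{2n}$ and $SO_{2n+1}$ one may always take $\lambda'$ and $\mu'$ to be the coordinatewise maximum and minimum of $\lambda$ and $\mu$. A small case for $\fsp_4$ is
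\[ V_{20}\otimes V_{11}=V_{31}\oplus V_{20}\oplus V_{11},\qquad V_{21}\otimes V_{10}=V_{31}\oplus V_{22}\oplus V_{20}\oplus V_{11}. \]
Here $x_1+x_2$ takes the value $2$ on both $\lambda$ and $\mu$, and the value $3$ on $\lambda'$. For $\fsp_4$, this weakening appears to be implicit in the inequalities of~\cite{BK}. In the limit of large rank it is the hypothesis of~\cite{LN}, but positivity does not pass from that limit to a fixed rank, because specializing universal characters introduces signs.

In the orthogonal types we fall short of the conjecture in two ways: we assume $\lambda'-\lambda\in\ZZ^n$, and in type $D$ the forms $x_i$ are not coroots. Here is what we obtain.

\begin{CorOne}
The CFS conjecture holds in the following cases.
\begin{enumerate}
\item[(a)] $\fg=\fsp_{2n}$.
\item[(b)] $\fg=\fso_{2n+1}$, and $\lambda'-\lambda$ or $\lambda'-\mu$ is in $\ZZ^n$. This includes all representations of $SO_{2n+1}$.
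\item[(c)] $\fg=\fso_{2n}$, one of $\lambda'-\lambda$ and $\lambda'-\mu$ is in $\ZZ^n$, and $|\delta'_k|\le|\delta_k|$ for some index $k$ which minimizes $|\delta_k|$.
\item[(d)] $\fg=\fso_8$.
\end{enumerate}
\end{CorOne}

\begin{proof}
We may exchange $\lambda$ and $\mu$. In (a) and (b), every form in $F$ is proportional to a coroot, so the Main Theorem applies. In (c) it applies because, for $i\ne k$,
\[ 2|\delta'_i|\le|\delta'_i+\delta'_k|+|\delta'_i-\delta'_k|\le|\delta_i+\delta_k|+|\delta_i-\delta_k|=2|\delta_i|. \]
Part (d) is deduced from (c) in Theorem~\ref{SpinEight}.
\end{proof}

\section{Centered sets and centered polyhedra}

Speyer works with $L$-convex sets, which are cut out by bounds on the differences $x_u-x_v$. We need a symmetric variant which also allows sums, and which keeps track of parity.

\begin{definition}\label{DefCentered}
A \newword{grid} is a product $\Gamma=\prod_v\Gamma_v$ of finitely many cosets of $2\ZZ$ in $\RR$. A \newword{centered set} is a subset of a grid $\Gamma$ defined by finitely many inequalities $|f(x)|\le c$, each of one of two kinds:
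\begin{enumerate}
\item $f=x_u$, and $c$ is any real number;
\item $f=x_u-x_v$ or $f=x_u+x_v$ with $u\ne v$, and $c\pm f(x)\in2\ZZ$ for all $x\in\Gamma$.
\end{enumerate}
We call the requirement in (2) the \newword{parity condition}. The set is \newword{unsigned} if no form $x_u+x_v$ is used.
\end{definition}

The empty set is centered and unsigned. The grid itself need not be symmetric under $x\mapsto-x$.

\begin{definition}
A \newword{centered $F$-polyhedron} is a set of the form
\[ Q=\{x\in\RR^n:\ |f(x)|\le b_f\ \text{for all}\ f\in F\},\qquad b_f\in\RR\cup\{\infty\}. \]
\end{definition}

If $Q$ contains $\delta$, and $|f(\delta')|\le|f(\delta)|$ for all $f\in F$, then $Q$ contains $\delta'$. So the indicator function of $Q$ obeys the inequality of the Main Theorem. Our plan is to write $c_{\lambda\mu}^\nu$ as a sum of such functions.

\section{Overview of the proof}

Fix dominant weights $\pi$ and $\nu$, and a coset $\Lambda$ of $\ZZ^n$ in the weight lattice. Call $(\lambda,\mu)$ \newword{admissible} if $\lambda$ and $\mu$ are dominant, $\lambda+\mu=\pi$ and $\lambda\in\Lambda$. The difference $\delta=\lambda-\mu$ then lies in the grid $2\Lambda-\pi$. Our strongest result is the following. The theorems in this section carry the numbers under which they are proved.

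\begin{restated}{Decomposition}
There is a finite list $Q_1,\dots,Q_r$ of centered $F$-polyhedra, depending only on $\pi$, $\nu$ and $\Lambda$, such that $c_{\lambda\mu}^\nu=\#\{k:\lambda-\mu\in Q_k\}$ for every admissible $(\lambda,\mu)$.
\end{restated}

The proof has two steps. The first gives a model for the multiplicities.

\begin{restated}{Model}
In types $B$, $C$ and $D$, there is a finite list of centered sets $K\subset(2\Lambda-\pi)\times\RR^N$, unsigned in types $B$ and $C$, such that $c_{\lambda\mu}^\nu=\sum_K\#\{y:(\lambda-\mu,y)\in K\}$ for every admissible $(\lambda,\mu)$.
\end{restated}

The idea of freezing half the variables of a model, so that the other half ranges over a symmetric $L$-convex set, is Speyer's. His model consists of skeps, and their symmetry comes from the octahedron recurrence. We use the arrays of Berenstein and Zelevinsky~\cite{BZ}, and a change of variables makes their symmetry visible.

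The second step removes the variables $y$.

\begin{restated}{Marginal}
Let $K$ be a centered set in a grid $\Gamma'\times\Gamma''$, with $\Gamma''\subset\RR^N$. There are centered sets $K_{\mathbf k}\subset\Gamma'$ for $\mathbf k\in\ZZ_{\ge0}^N$, unsigned if $K$ is, such that $\#\{y:(x,y)\in K\}=\#\{\mathbf k:x\in K_{\mathbf k}\}$ for all $x\in\Gamma'$.
\end{restated}

This takes the place of the Ahlswede--Daykin inequality in~\cite{Spe}.

\begin{example}\label{Running}
Take $\fsp_4$, with $\pi=(3,1)$ and $\nu=(2,2)$. There is a single set $K$, consisting of the triples $(\delta_1,\delta_2,y)$ of odd integers with
\[ |\delta_2|\le1,\qquad|y|\le1,\qquad|y-\delta_1|\le0,\qquad|y-\delta_2|\le0. \]
Removing $y$ leaves one polyhedron, given by $|\delta_1-\delta_2|\le0$ and $|\delta_1|,|\delta_2|\le1$. It contains $(1,1)$ but not $(1,-1)$. Accordingly, $V_{22}$ occurs in $V_{21}\otimes V_{10}$ but not in $V_{20}\otimes V_{11}$.
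\end{example}

We prove Theorem~\ref{Model} in Section~\ref{ModelSection} and Theorem~\ref{Marginal} in Section~\ref{MarginalSection}. Section~\ref{Finishing} combines them and draws further consequences. Section~\ref{Remaining} treats $\fso_8$ and describes what is left of the CFS conjecture.

\section{Berenstein--Zelevinsky arrays, and proof of Theorem~\ref{Model}}\label{ModelSection}

\begin{theorem}\label{Model}
In types $B$, $C$ and $D$, there is a finite list of centered sets $K\subset(2\Lambda-\pi)\times\RR^N$, unsigned in types $B$ and $C$, such that $c_{\lambda\mu}^\nu=\sum_K\#\{y:(\lambda-\mu,y)\in K\}$ for every admissible $(\lambda,\mu)$.
\end{theorem}

To match~\cite{BZ}, \emph{in this section we number the coordinates $0,\dots,n-1$ in increasing order}. Thus dominance means $0\le\lambda_0\le\lambda_1\le\cdots$ in types $B$ and $C$, and $|\lambda_0|\le\lambda_1\le\cdots$ in type $D$. Put $\alpha_i=e_i-e_{i-1}$ for $i\ge1$. Superscripts are indices.

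Let $\mu^*$ be the highest weight of $V_\mu^*$. Then $\mu^*=\mu$, except that $\mu^*_0=-\mu_0$ in type $D$ with $n$ odd. We compute $c_{\lambda\mu}^\nu$ as the multiplicity of $V_\lambda$ in $V_{\mu^*}\otimes V_\nu$.

\subsection*{Types $B$ and $C$}
An \newword{array} is a family of real numbers $t_i^j$, for $|i|\le j\le n-1$. We set $t_{j+1}^j=0$, and
\[ s_i^j=t_i^j+t_{-i}^j\quad(0\le i\le j),\qquad s_{j+1}^j=0. \]
An array is \newword{integral} if its entries are integers, except that in type $B$ we allow $t_0^j\in\frac12\ZZ$. The \newword{root} of $t_i^j$ is $\alpha_{|i|}$, where in both types we put $\alpha_0=2e_0$, with coroot $x_0$. We order the entries by increasing $j$, and then by increasing $i$.

\begin{theorem}[{\cite[Theorem 2.4]{BZ}}]\label{BZBC}
In types $B$ and $C$, the multiplicity of $V_\lambda$ in $V_{\mu^*}\otimes V_\nu$ is the number of integral arrays satisfying the following conditions.
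\begin{enumerate}
\item[(BZ1)] $t_{-j}^j\ge\cdots\ge t_0^j\ge\cdots\ge t_j^j\ge0$ for every $j$.
\item[(BZ2)] The sum of all entries, each multiplied by its root, is $\mu^*+\nu-\lambda$.
\item[(BZ3)] $\mu_0\ge t_0^0$. For $1\le i\le j$, the number $\mu_j-\mu_{j-1}$ is at least each of
\begin{equation}\label{Four}
t_i^j-t_i^{j-1},\qquad t_{-i}^j-t_{-i}^{j-1},\qquad s_{i-1}^j-t_i^{j-1}-t_{-i}^j,\qquad t_i^{j-1}+t_{-i}^j-s_{i-1}^{j-1},
\end{equation}
where the second expression is omitted if $i=j$.
\item[(BZ4)] An entry with root $\alpha$ is at most $\langle\nu-\Sigma,\alpha^\vee\rangle$, where $\Sigma$ is the sum of all later entries, each multiplied by its root.
\end{enumerate}
\end{theorem}

In type $B$, our $t_0^j$ is half of the corresponding entry in~\cite{BZ}; this makes the inequalities for the two types identical. We have written (BZ4) in the compact form of \cite[Theorem 2.3(4)]{BZ}.

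We now change variables. Let $R^j$ be the sum of the entries of row $j$, each multiplied by its root. Thus $R^j=\sum_{i=0}^j(s_i^j-s_{i+1}^j)e_i$. For $0\le i\le j$, let $g_i^j$ be the $i$th coordinate of $\nu-\sum_{k>j}R^k$. Then $g^{n-1}=\nu$, and
\begin{equation}\label{gDiff}
g_i^j-g_i^{j-1}=s_i^j-s_{i+1}^j\qquad(i<j).
\end{equation}
Rows with index less than $j$ do not affect coordinate $j$, so (BZ2) says that
\begin{equation}\label{Weight}
g_j^j-s_j^j=\delta_j .
\end{equation}

The following quantities depend only on $g$:
\begin{gather*}
\sigma_i^j=\sum_{k=i}^jg_k^j-\sum_{k=i}^{j-1}g_k^{j-1}\quad(i\le j),\qquad\sigma_{j+1}^j=0,\\
M_i^j=\max(g_i^j,g_i^{j-1}),\qquad m_i^j=\min(g_i^j,g_i^{j-1})\qquad(0\le i<j),\\
M_{-1}^j=M_j^j=0,\qquad m_j^j=g_j^j.
\end{gather*}
By \eqref{gDiff} and \eqref{Weight}, $s_i^j=\sigma_i^j-\delta_j$ for $i\le j$. Define the \newword{centered variables}
\begin{equation}\label{xDef}
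x_i^j=t_i^j-t_{-i}^j+M_{i-1}^j\quad(i\le j),\qquad x_{j+1}^j=\delta_j.
\end{equation}
Note that $x_0^j=0$. We recover the array by
\begin{equation}\label{Inverse}
2t_{\pm i}^j=\sigma_i^j-\delta_j\pm(x_i^j-M_{i-1}^j).
\end{equation}
With the upper sign, this also holds for $i=j+1$. Conversely, take any $g$ with $g^{n-1}=\nu$, and any real numbers $x_i^j$ for $1\le i\le j+1$. Put $\delta_j=x_{j+1}^j$ and $(\lambda,\mu)=(\frac{\pi+\delta}2,\frac{\pi-\delta}2)$. Then \eqref{Inverse} defines an array which satisfies (BZ2) and has coordinates $(g,x)$.

\begin{lemma}\label{Horizontal}
Conditions (BZ1) and (BZ4) together are equivalent to
\begin{equation}\label{H}
|x_i^j-x_{i+1}^j|\le m_i^j-M_{i-1}^j\qquad(0\le i\le j).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and $j$, drop the superscript $j$ from $t$, $s$, $x$, $\sigma$, $M$ and $m$, and put $\eta=g_i^j-t_i+t_{i+1}$. We translate four inequalities, using \eqref{gDiff}.
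\begin{itemize}
\item The inequality $t_i\ge t_{i+1}$ says that $\eta\le g_i^j$.
\item For $i<j$, the inequality $t_{-i-1}\ge t_{-i}$ says that $\eta\le g_i^{j-1}$.
\item For $i\ge1$, (BZ4) at $t_i$ reads $t_i\le g_i^j-g_{i-1}^j+t_{i+1}$, that is, $\eta\ge g_{i-1}^j$. For $i=0$ it reads $t_0\le g_0^j+t_1$, that is, $\eta\ge0$.
\item For $i\ge1$, (BZ4) at $t_{-i}$ reads $t_{-i}\le g_i^j-g_{i-1}^j+t_{i+1}-2t_i+s_{i-1}$, that is, $\eta\ge g_{i-1}^{j-1}$.
\end{itemize}
As $i$ and $j$ vary, these exhaust (BZ1) and (BZ4). Together they say $M_{i-1}\le\eta\le m_i$. We have $2g_i^j-\sigma_i+\sigma_{i+1}=M_i+m_i$, both for $i<j$ and for $i=j$. So \eqref{Inverse} gives
\[ 2\eta=m_i+M_{i-1}-(x_i-x_{i+1}), \]
and \eqref{H} follows.
\end{proof}

\begin{remark}
The numbers $g$ and $\eta$ are the alternate rows of a Gelfand--Tsetlin pattern of type $B$ or $C$. This description of (BZ1) and (BZ4) is known; see \cite{BZ88,Lit}. Negating $x$ reflects each $\eta$ in its allowed interval, as in a Bender--Knuth involution. The next lemma shows that this reflection also preserves (BZ3), with $\lambda$ and $\mu$ exchanged.
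\end{remark}

\begin{lemma}\label{Vertical}
The inequality $\mu_0\ge t_0^0$ is equivalent to $g_0^0\le\pi_0$. For $1\le i\le j$, the inequalities attached to \eqref{Four} are together equivalent to
\begin{equation}\label{V}
|x_i^j-x_i^{j-1}|\le\pi_j-\pi_{j-1}-\sigma_i^j+\sigma_i^{j-1}+2g_{i-1}^{j-1}-M_{i-1}^j-M_{i-1}^{j-1}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $2\mu_0=\pi_0-\delta_0$ and $2t_0^0=g_0^0-\delta_0$. For the second, abbreviate
\begin{gather*}
C=\pi_j-\pi_{j-1}-\sigma_i^j+\sigma_i^{j-1},\qquad G=g_{i-1}^{j-1},\\
X=x_i^j-x_i^{j-1},\qquad v=X-M_{i-1}^j+M_{i-1}^{j-1}.
\end{gather*}
Subtract each expression in \eqref{Four} from $\mu_j-\mu_{j-1}$ and double the result. Substitute \eqref{Inverse} and $2\mu=\pi-\delta$. The explicit terms $\delta_j$ and $\delta_{j-1}$ cancel, and we obtain, in order,
\[ C-v,\qquad C+v,\qquad C-v-2(\sigma_{i-1}^j-\sigma_i^j),\qquad C+v+2(\sigma_{i-1}^{j-1}-\sigma_i^{j-1}). \]
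Now $\sigma_{i-1}^j-\sigma_i^j=g_{i-1}^j-G$. So the minimum of the first and third quantities is $C-v+2G-2M_{i-1}^j$.

If $i<j$, then $\sigma_{i-1}^{j-1}-\sigma_i^{j-1}=G-g_{i-1}^{j-2}$. So the minimum of the second and fourth is $C+v+2G-2M_{i-1}^{j-1}$. If $i=j$, then the second is absent and the fourth is $C+v+2G$. This agrees with the same formula, since $M_{j-1}^{j-1}=0$.

The two minima are therefore $C+2G-M_{i-1}^j-M_{i-1}^{j-1}\mp X$. Both are nonnegative exactly when \eqref{V} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Model} in types $B$ and $C$]
There are finitely many admissible pairs, and Theorem~\ref{BZBC} counts finitely many arrays for each. Define the \newword{frame} of such an array to be $g$ together with the classes modulo $2\ZZ$ of the variables $x_i^j$, $1\le i\le j+1$.

Fix a frame which occurs. The classes define a grid $\Gamma$, in which the $n$ variables $x_{j+1}^j=\delta_j$ range over $2\Lambda-\pi$. By \eqref{Inverse}, changing one variable by $2$ changes each entry of the array by an integer. So every point of $\Gamma$ gives an integral array satisfying (BZ2). The condition $g_0^0\le\pi_0$ holds because the frame occurs.

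Let $K\subset\Gamma$ be defined by \eqref{H} and \eqref{V}. By the two lemmas, the arrays with this frame which are counted by $c_{\lambda\mu}^\nu$ correspond bijectively to the points of $K$ above $\delta=\lambda-\mu$.

It remains to see that $K$ is centered and unsigned. For $i=0$, the inequality \eqref{H} involves one variable, since $x_0^j=0$. Every other inequality has the form $|f|\le c$ with $f$ a difference of two variables. For these, the proofs above show that each of $c\pm f$ is twice the smallest slack in some of the Berenstein--Zelevinsky inequalities. Those slacks are integer combinations of entries $t_i^j$ with $i\ne0$, of the numbers $s_0^j=2t_0^j$, and of differences of coordinates of $\mu$ or of $g^j$. All of these are integers on $\Gamma$, so the parity condition holds. Summing over frames completes the proof.
\end{proof}

\begin{example}
In Example~\ref{Running}, we have $g^1=(2,2)$. Since $|\delta_0|\le g_0^0\le\pi_0=1$ and $\delta_0$ is odd, $g_0^0=1$. The inequalities displayed there are \eqref{H} and \eqref{V}, with $y=x_1^1$, after renumbering the coordinates.
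\end{example}

\subsection*{Type $D$}
Now an array has entries $t_i^j$ for $1\le|i|\le j\le n-1$. The root of $t_{-1}^j$ is $e_1+e_0$, and the root of any other $t_i^j$ is $\alpha_{|i|}$. The order of the entries and the notation $s_i^j$ are as before.

\begin{theorem}[{\cite[Theorem 2.5]{BZ}}]
In type $D$, the multiplicity of $V_\lambda$ in $V_{\mu^*}\otimes V_\nu$ is the number of integer arrays satisfying (BZ2), (BZ4) and the following conditions.
\begin{enumerate}
\item[(D1)] $t_{-j}^j\ge\cdots\ge t_{-2}^j\ge t_{\pm1}^j\ge t_2^j\ge\cdots\ge t_j^j\ge0$. For $j=1$, this means $t_{\pm1}^1\ge0$.
\item[(D3)] The inequalities attached to \eqref{Four} hold for $2\le i\le j$. In addition,
\begin{equation}\label{DExtra}
\mu_1\mp\mu_0^*\ge t_{\pm1}^1,\qquad\mu_j-\mu_{j-1}\ge t_{\pm1}^j-t_{\mp1}^{j-1}\quad(j\ge2).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Model} in type $D$]
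This time $R^j=(t_{-1}^j-t_1^j)e_0+\sum_{i=1}^j(s_i^j-s_{i+1}^j)e_i$. Define $g_i^j$ as before, and write $z_j=g_0^j$. Then \eqref{gDiff} holds for $i\ge1$. Condition (BZ2) says that \eqref{Weight} holds for $j\ge1$ and that $z_0=\lambda_0-\mu_0^*$. Put $z_{-1}=\lambda_0+\mu_0^*$. Thus $z_{n-1}=\nu_0$, and
\begin{equation}\label{zEnds}
(z_{-1},z_0)=\begin{cases}(\pi_0,\delta_0)&n\text{ even},\\(\delta_0,\pi_0)&n\text{ odd}.\end{cases}
\end{equation}
Define $\sigma_i^j$, $M_i^j$ and $m_i^j$ as before for $i\ge1$, and define $x_i^j$ by \eqref{xDef} for $2\le i\le j+1$. The array is recovered from \eqref{Inverse} for $i\ge2$, and from
\begin{equation}\label{InverseD}
2t_{\pm1}^j=\sigma_1^j-\delta_j\pm(z_{j-1}-z_j).
\end{equation}
As before, this change of variables is invertible.

For $i\ge2$, the computations in Lemmas~\ref{Horizontal} and~\ref{Vertical} involve $t_{\pm1}^j$ only through $s_1^j$. So they apply unchanged, and give \eqref{H} and \eqref{V} for $i\ge2$. Two groups of inequalities remain.

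\textbf{Group 1:} The inequalities of (D1) which involve $t_{\pm1}^j$, and (BZ4) at $t_{\pm1}^j$. The latter reads $t_{\pm1}^j\le g_1^j\mp z_j+t_2^j$. Put $p=g_1^j$ and $y=x_2^j-M_1^j$. Put $q=g_1^{j-1}$ if $j\ge2$, and $q=0$ if $j=1$. The doubled slacks are
\begin{align*}
2(t_{\pm1}^j-t_2^j)&=p-q-y\pm(z_{j-1}-z_j),\\
2(t_{-2}^j-t_{\pm1}^j)&=q-p-y\mp(z_{j-1}-z_j)\qquad(j\ge2),\\
2(p\mp z_j+t_2^j-t_{\pm1}^j)&=p+q+y\mp(z_{j-1}+z_j).
\end{align*}
We have $m_1^j+M_1^j=p+q$. Also, $m_1^j-M_1^j$ equals $-|p-q|$ for $j\ge2$, and $p-q$ for $j=1$. So these inequalities amount to
\[ |z_{j-1}-z_j|\le m_1^j-x_2^j,\qquad|z_{j-1}+z_j|\le m_1^j+x_2^j. \]
These are four linear inequalities, and we pair them differently. If $(z,z')$ is either ordering of $z_{j-1}$ and $z_j$, they become
\begin{equation}\label{Wall}
|x_2^j+z|\le m_1^j+z',\qquad|x_2^j-z|\le m_1^j-z'.
\end{equation}

\textbf{Group 2:} The inequalities \eqref{DExtra}. By \eqref{InverseD} and $z_{-1}=z_0+2\mu_0^*$, after doubling they become
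\begin{equation}\label{WallV}
|z_1-z_{-1}|\le\pi_1-\sigma_1^1,\qquad|z_j-z_{j-2}|\le\pi_j-\pi_{j-1}-\sigma_1^j+\sigma_1^{j-1}\quad(j\ge2).
\end{equation}

Call $z_j$ \newword{free} if $j\equiv n\bmod2$, and \newword{frozen} otherwise. By \eqref{zEnds}, the coordinate $\delta_0$ is a free $z_j$, while $\pi_0$ and $\nu_0$ are frozen ones. Our variables are the $x_i^j$ and the free $z_j$. The frame consists of the $g_i^j$ with $i\ge1$, the frozen $z_j$, and the classes of the variables modulo $2\ZZ$.

Fix a frame which occurs. In \eqref{Wall}, take $z$ free and $z'$ frozen. Each inequality in \eqref{WallV} either involves two free variables, or involves only the frame and so holds already. Hence all remaining conditions have the form $|f|\le c$, where $f$ is a sum or difference of two variables and $c$ depends only on the frame.

Changing a variable by $2$ changes each entry by an integer, so every point of the grid gives an integer array. Each of $c\pm f$ is again twice an integer slack, so the parity condition holds. We obtain one centered set for each frame, and we sum over frames as before.
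\end{proof}

\section{Marginals of centered sets are sums of centered sets}\label{MarginalSection}

It is well known that Fourier--Motzkin elimination preserves systems of inequalities $\pm x_u\pm x_v\le c$; see, for example,~\cite{JMSY}. We need a version which remembers the size of each fiber and keeps the inequalities symmetric.

\begin{lemma}\label{OneStep}
Let $K$ be a centered set in a grid $\Gamma'\times\Gamma_u$, where $\Gamma_u\subset\RR$. For each integer $k\ge0$, the set
\[ K_k=\{x\in\Gamma':\ \text{there are more than $k$ values $y$ with }(x,y)\in K\} \]
is centered. It is unsigned if $K$ is.
\end{lemma}

\begin{proof}
Keep the inequalities which do not involve $y$. Write the others as $|y-\ell_p(x)|\le c_p$, where each $\ell_p$ is $0$ or $\pm x_v$. If there are none, we are done. Otherwise, they confine $y$ to the interval from $\max_q(\ell_q-c_q)$ to $\min_p(\ell_p+c_p)$. This interval contains more than $k$ points of $\Gamma_u$ if and only if, for every ordered pair $(p,q)$,
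\begin{equation}\label{Pair}
[\ell_q(x)-c_q,\ \ell_p(x)+c_p]\ \text{contains more than $k$ points of}\ \Gamma_u.
\end{equation}

If $\ell_p=\ell_q=0$, then \eqref{Pair} does not depend on $x$. Otherwise, the parity condition shows that at least one endpoint of the interval lies in $\Gamma_u$. Then \eqref{Pair} says that the right endpoint exceeds the left by at least $2k$. The conditions for $(p,q)$ and $(q,p)$ combine to
\begin{equation}\label{NewIneq}
|\ell_p(x)-\ell_q(x)|\le c_p+c_q-2k.
\end{equation}

A condition which does not depend on $x$ either can be deleted or makes $K_k$ empty. If $\ell_p-\ell_q$ is $\pm x_v$ or $\pm2x_v$, then \eqref{NewIneq} is of the first kind in Definition~\ref{DefCentered}, after scaling. In the remaining case, it is $\pm x_v\pm x_w$ with $v\ne w$. Then all four numbers $\ell_p\pm c_p$ and $\ell_q\pm c_q$ lie in $\Gamma_u$, so \eqref{NewIneq} obeys the parity condition.

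If $K$ is unsigned, each $\ell_p$ is $0$ or $x_v$, so no sums appear.
\end{proof}

\begin{theorem}\label{Marginal}
Let $K$ be a centered set in a grid $\Gamma'\times\Gamma''$, with $\Gamma''\subset\RR^N$. There are centered sets $K_{\mathbf k}\subset\Gamma'$ for $\mathbf k\in\ZZ_{\ge0}^N$, unsigned if $K$ is, such that $\#\{y:(x,y)\in K\}=\#\{\mathbf k:x\in K_{\mathbf k}\}$ for all $x\in\Gamma'$.
\end{theorem}

\begin{proof}
In Lemma~\ref{OneStep}, the size of the fiber over $x$, finite or not, is the number of $k\ge0$ with $x\in K_k$. Apply this to the last coordinate, and then apply induction on $N$ to each $K_k$.
\end{proof}

\section{Proofs of Theorem~\ref{Decomposition} and the Main Theorem}\label{Finishing}

We return to the usual numbering of coordinates.

\begin{theorem}\label{Decomposition}
There is a finite list $Q_1,\dots,Q_r$ of centered $F$-polyhedra, depending only on $\pi$, $\nu$ and $\Lambda$, such that $c_{\lambda\mu}^\nu=\#\{k:\lambda-\mu\in Q_k\}$ for every admissible $(\lambda,\mu)$.
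\end{theorem}

\begin{proof}
In types $B$, $C$ and $D$, apply Theorem~\ref{Marginal} to each set $K$ of Theorem~\ref{Model}. Each $K_{\mathbf k}$ is the intersection of $2\Lambda-\pi$ with a centered $F$-polyhedron; in types $B$ and $C$ this is because it is unsigned. Discard the polyhedra which contain $\lambda-\mu$ for no admissible pair. Finitely many remain, since there are finitely many admissible pairs and each multiplicity is finite.

In type $A$, put
\[ \bar\lambda=\lambda-\lambda_n\One,\qquad\bar\mu=\mu-\mu_n\One,\qquad\bar\nu=\nu-\pi_n\One, \]
where $\One=(1,\dots,1)$. Twisting by powers of the determinant gives $c_{\lambda\mu}^\nu=c_{\bar\lambda\bar\mu}^{\bar\nu}$. The partitions $\bar\lambda$ and $\bar\mu$ have the fixed sum $\bar\pi=\pi-\pi_n\One$. Unless $\bar\nu$ is a partition of the same size as $\bar\pi$, all the multiplicities vanish and we take the empty list.

Otherwise, $\bar\pi-\bar\nu$ lies in the root lattice of the Levi subalgebra $\fgl_n\subset\fsp_{2n}$, so the multiplicities for $\fgl_n$ and $\fsp_{2n}$ agree. This standard fact follows from the formula recalled in \cite[Section 3.1]{BZ}: the multiplicity is the dimension of the component of degree $\bar\pi-\bar\nu$ in
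\[ U^+\Big/\sum_i\Big(E_i^{\langle\bar\lambda,\alpha_i^\vee\rangle+1}U^++U^+E_i^{\langle\bar\mu,\alpha_i^\vee\rangle+1}\Big), \]
and this component involves only the generators $E_i$ of the Levi subalgebra.

Now $\bar\lambda-\bar\mu=\delta-\delta_n\One$. Take the type $C$ polyhedra for $(\bar\pi,\bar\nu)$, and pull them back along $x\mapsto x-x_n\One$. The form $x_i-x_j$ is unchanged and $x_i$ becomes $x_i-x_n$, so we obtain centered $F$-polyhedra of type $A$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $\pi=\lambda+\mu$ and $\Lambda=\lambda+\ZZ^n$. Both $(\lambda,\mu)$ and $(\lambda',\mu')$ are admissible. Since $|f(\delta')|\le|f(\delta)|$ for all $f\in F$, every $Q_k$ which contains $\delta$ contains $\delta'$. Hence
\[ c_{\lambda'\mu'}^\nu-c_{\lambda\mu}^\nu=\#\{k:\ \delta'\in Q_k,\ \delta\notin Q_k\}\ge0.\qedhere \]
\end{proof}

\begin{remark}
The proof gives an explicit injection between arrays. Label an array by its frame and, at each elimination, by the position $k=0,1,\dots$ of the eliminated variable in its fiber. Send it to the array for $(\lambda',\mu')$ with the same label. Fei~\cite{Fei} also obtains his inequality from nested polyhedral models, built by a different method, so we do not claim this feature as new in type $A$.
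\end{remark}

Theorem~\ref{Decomposition} also gives inequalities with more than two terms.

\begin{cor}\label{FourTerms}
Let $(\lambda^a,\mu^a)$, for $1\le a\le4$, be admissible pairs for the same $\pi$ and $\Lambda$. Put $\delta^a=\lambda^a-\mu^a$ and $T_a=V_{\lambda^a}\otimes V_{\mu^a}$. Suppose that, for all $f\in F$,
\[ |f(\delta^3)|\le\min(|f(\delta^1)|,|f(\delta^2)|),\qquad|f(\delta^4)|\le\max(|f(\delta^1)|,|f(\delta^2)|). \]
Then $T_1\oplus T_2$ embeds in $T_3\oplus T_4$.
\end{cor}

\begin{proof}
If $Q_k$ contains one of $\delta^1$ and $\delta^2$, it contains $\delta^3$. If it contains both, it also contains $\delta^4$.
\end{proof}

\begin{example}
For $\fgl_3$, take $(\delta^1,\delta^2,\delta^3,\delta^4)=(2e_1,2e_3,0,2e_2)$ and $\pi=(6,4,2)$. We find that
\[ s_{321}^2+s_{331}s_{311}-s_{421}s_{221}-s_{322}s_{32} \]
is Schur nonnegative in three variables. The four products have dimensions $64$, $36$, $45$ and $45$, so this does not come from matching each negative term with a positive one.
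\end{example}

Next we extend Liu's four functions theorem to $Sp_{2n}$ and $SO_{2n+1}$, by his own argument. Let $\varphi:\ZZ\to\ZZ$ satisfy $\varphi(0)=0$, $|\varphi(a)-\varphi(b)|\le|a-b|$ and $\varphi(a)\equiv a\bmod2$. For $x,y\in\ZZ^n$, let $T_\pm(x,y)$ have coordinates $\frac12(x_i+y_i\pm\varphi(x_i-y_i))$. Write $\chi_\lambda$ for the character of $V_\lambda$.

\begin{cor}
In type $B$ or $C$, let $h_1,\dots,h_4:\ZZ^n\to\RR_{\ge0}$ be supported on finitely many partitions. Suppose that $h_1(x)h_2(y)\le h_3(T_+(x,y))\,h_4(T_-(x,y))$ for all $x$ and $y$. Put $H_a=\sum_\lambda h_a(\lambda)\chi_\lambda$. Then $H_3H_4-H_1H_2$ is a nonnegative combination of irreducible characters.
\end{cor}

\begin{proof}
Suppose that $q:\ZZ^n\to\RR_{\ge0}$ satisfies $q(\pi-x)=q(x)$ and $q(x)q(y)\le q(T_+(x,y))\,q(T_-(x,y))$. Then \cite[Lemma 2.7]{Liu} states that
\[ \sum_xh_1(x)h_2(\pi-x)q(x)\le\sum_xh_3(x)h_4(\pi-x)q(x). \]
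The conditions on $\varphi$ give $T_\pm(x,y)\in\Pi_F(x,y)$. So we may take $q$ to be the indicator function of $\{x:2x-\pi\in Q_k\}$. Summing over $k$ and $\pi$ compares the coefficients of $\chi_\nu$.
\end{proof}

\begin{remark}
Speyer \cite[Section 2]{Spe} asks whether, in type $A$, the whole sum $h(\lambda)=c_{\lambda,\pi-\lambda}^\nu$ is $L$-log-concave. It is not, so Theorem~\ref{Decomposition} cannot be strengthened in that way. Take $n=4$, $\kappa=(7,5,3,1)$, $\pi=2\kappa$ and $\nu=(9,8,8,7)$. Then $V_\nu=\mathfrak{sl}_4\otimes\det^8$. So $h(\kappa+v)$ is the multiplicity of $V_{\kappa+v}$ in $V_{\kappa+v'}\otimes\mathfrak{sl}_4$, where $v'$ is $v$ reversed. Pieri's rule gives $h(\kappa+e_1)=h(\kappa+e_2)=1$. But $h(\kappa+e_1+e_2)=0$, since $(1,1,-1,-1)$ is not a weight of $\mathfrak{sl}_4$. Thus $h(\kappa+e_1)h(\kappa+e_2)>h(\kappa)h(\kappa+e_1+e_2)$.
\end{remark}

\section{The inequalities still needed for the CFS conjecture}\label{Remaining}

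Let $\fg$ be simple. Choose a closed Weyl chamber containing $\delta$, and let $\gamma_i$ be its fundamental weights. Write
\[ \delta=\sum a_i\gamma_i,\qquad\delta'=\sum a'_i\gamma_i, \]
so that $a_i\ge0$. Up to sign, each coroot is a nonnegative combination of the simple coroots of this chamber. Hence the hypothesis of the CFS conjecture says that
\begin{equation}\label{Box}
|a'_i|\le a_i\quad\text{and}\quad a'_i\equiv a_i\bmod2\qquad\text{for all}\ i.
\end{equation}
Here the congruence expresses that $\lambda'$ is a weight. Every $a'$ satisfying \eqref{Box} gives dominant weights $\lambda'$ and $\mu'$, because their value on any coroot lies between those of $\lambda$ and $\mu$.

\begin{theorem}\label{SpinEight}
The CFS conjecture holds for $\fso_8$.
\end{theorem}

\begin{proof}
Number the central node of the Dynkin diagram $0$, and the leaves $1$, $2$, $3$.

\textbf{Step 1:} Suppose that $a'_i=a_i$ at two leaves, say $2$ and $3$. Diagram automorphisms preserve the conjecture, and they permute the Weyl orbits of $\gamma_1$, $\gamma_2$ and $\gamma_3$ arbitrarily. So we may assume that $\gamma_1$ is a weight of the vector representation. The chamber is then $\varepsilon_1\ge\varepsilon_2\ge\varepsilon_3\ge|\varepsilon_4|$, where the $\varepsilon_i$ are the coordinates up to order and sign. The weights $\gamma_0$ and $\gamma_1$ lie in $\ZZ^4$, so $\lambda'-\lambda\in\ZZ^4$. The numbers $a_2$ and $a_3$ are $\varepsilon_3(\delta)\pm\varepsilon_4(\delta)$, so $\varepsilon_4(\delta')=\varepsilon_4(\delta)$. Corollary~1(c) applies.

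Exchanging $\lambda'$ and $\mu'$, we also obtain the case in which $a'_i=-a_i$ at two leaves.

\textbf{Step 2:} In general, pass from $(a_i)$ to $(|a'_i|)$ by changing one coordinate at a time. Each change leaves at least two leaves alone, so Step~1 applies. Then pass from $(|a'_i|)$ to $(a'_i)$. Two of the three leaves receive the same sign, so Step~1 applies again.
\end{proof}

In type $B$, one family of inequalities is missing.

\begin{prop}
The CFS conjecture for $\fso_{2n+1}$ is equivalent to its special case in which $\delta\in\ZZ^n$ has no zero coordinate and $\lambda'_i=\lambda_i-\frac12\sgn(\delta_i)$ for all $i$.
\end{prop}

\begin{proof}
Let $\gamma_n$ be the unique $\gamma_i$ outside $\ZZ^n$, so that $a_n=2\min_i|\delta_i|$. Corollary~1(b) applies if $a'_n\equiv\pm a_n\bmod4$. Otherwise, $a_n$ is even, $a'_n\equiv a_n-2\bmod4$, and $|a'_n|\le a_n-2$. In that event, $\delta$ is integral with no zero coordinate, and $\gamma_n=\frac12\sgn(\delta)$. The special case lowers $a_n$ by $2$, after which Corollary~1(b) applies.
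\end{proof}

\begin{example}
This special case cannot be proved by comparing arrays with the same $g$. For $\fso_5$, take $\pi=(3,1)$ and $\nu=(2,0)$. In the notation of Section~\ref{ModelSection}, consider the arrays with $g_0^0=1$. The conditions are
\[ |\delta_0|\le1,\qquad|x_1^1|\le0,\qquad|x_1^1-\delta_1|\le1,\qquad|x_1^1-\delta_0|\le1, \]
and integrality requires $x_1^1\equiv\delta_1+1\bmod2$. There is one such array for $\delta=(1,1)$, and none for $\delta'=(0,0)$. The inequality between multiplicities is nevertheless true here, since $\fso_5\cong\fsp_4$.
\end{example}

We have not proved this special case for $n\ge3$. In type $D$ with $n\ge5$, we likewise lack the general inequality in which only one of the two half-spin coefficients $a_i$ changes. Our method gives nothing for the exceptional types, where we know no analogue of Theorem~\ref{Model}.

\begin{thebibliography}{99}

\bibitem{BK} L.~Barth and D.~Kus, \emph{Graded decompositions of fusion products in rank two}, arXiv:2004.01889.

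\bibitem{BZ88} A.~Berenstein and A.~Zelevinsky, \emph{Tensor product multiplicities and convex polytopes in partition space}, J. Geom. Phys. \textbf{5} (1988), 453--472.

\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. \textbf{143} (2001), 77--128. Theorem numbers refer to arXiv:math/9912012.

\bibitem{CFS} V.~Chari, G.~Fourier and D.~Sagaki, \emph{Posets, tensor products and Schur positivity}, Algebra Number Theory \textbf{8} (2014), 933--961.

\bibitem{DP} G.~Dobrovolska and P.~Pylyavskyy, \emph{On products of $\mathfrak{sl}_n$ characters and support containment}, J. Algebra \textbf{316} (2007), 706--714.

\bibitem{Fei} J.~Fei, \emph{Tensor product multiplicity for affine Lie algebras via Laurent phenomenon algebras}, arXiv:2612.40444.

\bibitem{Fou} G.~Fourier, \emph{The dual fusion algebra: Algebraic properties and Schur positivity}, arXiv:2612.37094.

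\bibitem{JMSY} J.~Jaffar, M.~Maher, P.~Stuckey and R.~Yap, \emph{Beyond finite domains}, in: Principles and Practice of Constraint Programming, Lecture Notes in Comput. Sci. \textbf{874} (1994), 86--94.

\bibitem{LPP} T.~Lam, A.~Postnikov and P.~Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. \textbf{129} (2007), 1611--1622.

\bibitem{LN} T.~Le and S.~Nguyen, \emph{Skew hives, skew skeps, skew Schur log-concavity}, arXiv:2608.13544.

\bibitem{Lit} P.~Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups \textbf{3} (1998), 145--179.

\bibitem{Liu} J.~Liu, \emph{Convexity and Schur positivity}, arXiv:2612.49094.

\bibitem{Spe} D.~E Speyer, \emph{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007.

\end{thebibliography}

\end{document}
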